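\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eq}{^{\mathrm{eq}}}
\theoremstyle{plain}
\newtheorem*{main}{Main result}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{nonexmpl}[thm]{Non-Example}
\newtheorem{question}{Question}[section]

\title[Exact counting and Lie coordinatisation]{Exact counting, Lie coordinatisation and a gap in the number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

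\begin{abstract}
Wolf showed that finite structures with boundedly many 4-types admit exact counting of their definable sets. We prove a converse. Let $\M$ be an infinite ultraproduct of a multidimensional exact class, with no infinite chain of definable sets of decreasing pseudofinite dimension. (This condition is automatic for asymptotic classes and for polynomial exact classes of bounded degree.) Then either the number of $n$-types of $\M$ grows at least doubly exponentially, or $\M$ is weakly Lie coordinatisable. In the second case $\M$ has at most $c^{n^2}$ $n$-types and is elementarily equivalent to an ultraproduct of finite structures with boundedly many 4-types. No automorphisms of the finite structures are assumed to exist.
\end{abstract}

\maketitle

\section{Introduction}

Cherlin and Hrushovski \cite{ch} showed that large finite structures with boundedly many orbits on 4-tuples are assembled from pure sets and classical geometries over finite fields. Their infinite limits are the \emph{weakly Lie coordinatisable} structures. Wolf \cite{wolf} used this theory to prove that such finite structures form an exact class with polynomial measuring functions, after a harmless expansion of the language \cite{amsw}. So symmetry gives exact counting.

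We ask how far exact counting gives symmetry back. It does not always do so, as the cyclic groups of prime order show \cite[Example 3.2.8]{wolf}, but their limit has infinitely many 2-types. Among stable theories there is a classical model for a converse: Zilber used polynomial counting to prove that totally categorical theories are locally modular \cite{zilber}, and other counting proofs are in \cite{evans,hrush}. For unstable theories, Anscombe, Macpherson, Steinhorn and Wolf \cite{amsw} proved that no unstable homogeneous graph is a limit of an exact class. They conjectured that such a limit cannot even interpret an unstable finitely homogeneous structure. Wolf \cite[\S5]{wolf} also raised the connection with the characterisation of weak Lie coordinatisability in \cite{ch}, where the generic bipartite graph has to be excluded by a separate axiom.

A converse has to exclude random relations and yet allow bilinear and quadratic forms, which are unstable too. We prove one that does both.

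\begin{main}[Theorem \ref{mainthm}]
Let $\M$ be an infinite ultraproduct of an exact class. Suppose that there is no chain of definable sets $X_1\supseteq X_2\supseteq\cdots$ in which every ratio $|X_{i+1}|/|X_i|$ is infinitesimal. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\M$ is weakly Lie coordinatisable. In particular it has at most $c^{n^2}$ $n$-types, for some $c$.
\item[(b)] For some $K$ and all $n\geq1$, $\M$ has at least $2^{2^n}$ types in $Kn$ variables.
\end{enumerate}
\end{main}

This yields a characterisation of the Cherlin--Hrushovski class purely by counting (Corollary \ref{char}), and it proves the conjecture above for every exact class whose limit satisfies the chain condition and not (b) (Corollary \ref{conj}). It leaves two things open: we do not know whether the chain condition can be dropped, or whether (b) ever occurs with $\M$ $\aleph_0$-categorical.

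The proof verifies the nine conditions of \cite[Theorem 7.5.6]{ch}, each time by showing that a failure produces too many types. After preliminaries in \S\ref{prelim}, we obtain modularity and finite rank in \S\ref{modular}. The central argument is in \S\ref{trivial}. A random relation produces small error terms in the sizes of definable sets. In an exact class these error terms are definable, and we use them to square the number of types by naming a bounded number of parameters. In \S\ref{groups} we treat abelian groups by Fourier analysis, and in \S\ref{conclusion} we draw the conclusions.

Several tools are borrowed. The bounds on few-distance sets and designs come from \cite{lrs,rcw}, and spectral methods were applied to $\aleph_0$-categorical geometries by Zilber and by Evans \cite{evans}. The uniformity norms are those of Gowers \cite{gowers}. The function $p_f$ in \S\ref{groups} is familiar from work on stabiliser states \cite{gnw}. We follow \cite{wagner} for simplicity theory.

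\section{Exact limits}\label{prelim}

We fix the definitions, collect some lemmas on counting, and state the results that we need from \cite{ch}.

\subsection{Basic definitions}

Languages are countable, and `definable' allows parameters.

\begin{defn}[Exact limit]
A class of finite structures is \emph{exact} if for every formula $\varphi(\bar x,\bar y)$ there are formulas $\psi_1(\bar y),\dots,\psi_k(\bar y)$ which partition the parameter tuples of each member, in such a way that within a member the number of solutions of $\varphi(\bar x,\bar b)$ depends only on which $\psi_i(\bar b)$ holds. An \emph{exact limit} is an infinite ultraproduct of members of an exact class.
\end{defn}

These are the $R$-mecs of \cite{wolf}, with $R$ unspecified. A definable set $X$ in an exact limit has a nonstandard size $|X|\in\mathbb N^*$. Its \emph{pseudofinite dimension} $\delta(X)$ is the class of $\log|X|$ in $\mathbb R^*$ modulo the bounded numbers. We call a number \emph{appreciable} if it is not infinitesimal. The constants in $O(\cdot)$ are standard, as is every $\varepsilon$.

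\begin{defn}
An exact limit satisfies (SA) if it has no chain of definable sets $X_1\supseteq X_2\supseteq\cdots$ with $\delta(X_1)>\delta(X_2)>\cdots$. A theory is \emph{large} if for some $K$ it has at least $2^{2^n}$ types in $Kn$ variables for every $n\geq1$.
\end{defn}

The first condition is a form of the strong attainability of \cite{gms}. A theory that is not large is $\aleph_0$-categorical, by the Ryll-Nardzewski Theorem.

\begin{exmpl}\label{saexamples}
Ultraproducts of asymptotic classes satisfy (SA) \cite{gms}. So do $\aleph_0$-categorical limits of polynomial exact classes in which the polynomials for formulas with one object variable have bounded degree. Indeed, the sizes of subsets of $M$ then span a finite-dimensional $\mathbb Q$-vector space, so they have finitely many dimensions, and Lemma \ref{counting} extends this to $M^n$. The degree bound is automatic for polynomials in one variable.
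\end{exmpl}

\begin{nonexmpl}
The Paley graphs form an asymptotic class whose limit is the random graph (see \cite[\S2.4]{wolf}). This satisfies (SA) and is neither large nor weakly Lie coordinatisable. So approximate counting does not suffice for the main result.
\end{nonexmpl}

\emph{Until the end of \S\ref{groups}, $\M$ is an exact limit satisfying \textup{(SA)} whose theory $T$ is not large.}

We work in $\M\eq$. A \emph{closed} set is the algebraic closure of a finite set. Over a closed set there are only finitely many types in each sort, and each is a definable set. We call these \emph{strong types}, and we identify types with their sets of realisations. We write $\delta(a/B)$ for $\delta(\tp(a/B))$.

\begin{rem}\label{test}
Every imaginary is represented by a real tuple whose length depends only on its sort. So $T$ is large if, for a fixed finite $C$ and finitely many fixed sorts, there are at least $2^{2^n}$ types over $C$ in $O(n)$ variables from those sorts.

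We mostly use this as follows. Suppose that $g(B)$ counts some of the types over the finite set $B$ in a fixed sort, and that $g$ is unbounded. Suppose also that whenever $g(B)$ is big enough, adjoining boundedly many elements from fixed sorts raises it to at least $\varepsilon g(B)^2$. Then $T$ is large, since $\varepsilon g$ is squared at each step.

When we count types, we always replace a closed base by a finite subset which generates it and over which the relevant sets are defined.
\end{rem}

\subsection{Useful lemmas}

\begin{lem}\label{counting}
The size of a definable set in $\M\eq$ depends only on the defining formula and the type of its parameters. Hence $\delta(ab/B)=\delta(a/B)+\delta(b/Ba)$.
\end{lem}

\begin{proof}
For real sets this is exactness. A set of imaginaries is a quotient of a real set. The latter splits into finitely many types, on each of which the size of the equivalence class is constant. Additivity follows because $|\tp(ab/B)|=|\tp(a/B)|\cdot|\tp(b/Ba)|$.
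\end{proof}

The next lemma is essentially in \cite{gms}.

\begin{lem}\label{forking}
$T$ is supersimple, and $a$ is independent from $b$ over $C$ if and only if $\delta(a/Cb)=\delta(a/C)$.
\end{lem}

\begin{proof}
Suppose that the dimensions agree. Then the $C$-conjugates of $\tp(a/Cb)$ all have the same appreciable density in $\tp(a/C)$, so no infinite family of them is $k$-inconsistent. Thus $\tp(a/Cb)$ does not divide over $C$, and (SA) gives supersimplicity.

Conversely, suppose that $\tp(a/Cb)$ does not divide over $C$. By Ramsey's theorem there is a $C$-indiscernible sequence $(b_i)$ in $\tp(b/C)$ with $\delta(b_i/Cb_{<i})=\delta(b/C)$. Choose $a'$ with $a'b_i\equiv_C ab$ for all $i$. If $\delta(a/Cb)<\delta(a/C)$, then by additivity $\delta(a'/Cb_{\le i})$ strictly decreases with $i$. Taking real preimages contradicts (SA).
\end{proof}

By \cite{bpw}, the independence theorem holds over closed sets and canonical bases may be taken in $\M\eq$. `Rank' means SU-rank unless we say otherwise. Two consequences of Lemma \ref{forking} will be used freely. An infinite definable subset of a rank one strong type has appreciable density in it. In a definable group of finite rank, the types of maximal rank and the types of maximal dimension are both exactly the generic types, so a subset has full rank if and only if it has appreciable density.

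A function from a definable set to $\mathbb C^*$ (the nonstandard complex numbers) is \emph{$B$-definable} if it has finite image and $B$-definable fibres. The dimension of the space of such functions is the number of types over $B$ in the domain. A matrix is definable if it is so as a function of two variables.

\begin{lem}\label{operators}
If $F(x,y)$ is $B$-definable, then so is $\sum_yF(x,y)$. The spectral projections of a $B$-definable normal matrix are $B$-definable. The vectors in an eigenspace of standard finite dimension are definable.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{counting}. So the $B$-definable square matrices on a given set form a finite-dimensional algebra, and the spectral projections of a normal one are polynomials in it. A finite-dimensional eigenspace is spanned by finitely many columns of its projection.
\end{proof}

\begin{lem}[cf.\ \cite{lrs}]\label{absolute}
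An internal set of vectors in $(\mathbb R^*)^m$ with only $s$ non-zero distances, where $s$ is standard, has at most $(m+2)^s$ members.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_s$ be the distances. For $w$ in the set, the polynomial $\prod_j(\|v-w\|^2-d_j^2)$ vanishes at every member except $w$. These polynomials are therefore linearly independent. They have degree at most $s$ in $v_1,\dots,v_m,\|v\|^2$.
\end{proof}

\subsection{The Cherlin--Hrushovski conditions}

We say that $\M$ is weakly Lie coordinatisable if its countable elementary substructures are. The CH-rank is the rank of \cite[Definition 4.5.1]{wolf}.

\begin{fact}[{\cite[Theorem 7.5.6]{ch}}]\label{nine}
A structure is weakly Lie coordinatisable if and only if it has the following properties.
\begin{enumerate}
\item[LC1.] It is $\aleph_0$-categorical.
\item[LC2.] It is pseudofinite.
\item[LC3.] It has finite CH-rank.
\item[LC4.] Type amalgamation: over a closed set, types $r_{ij}(x_i,x_j)$ of independent pairs $(i<j\le n)$ that agree on single variables are realised by an independent $n$-tuple.
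\item[LC5.] Modularity: any two closed sets are independent over their intersection.
\item[LC6.] The finite basis property: each interpretable abelian group $A$ has finitely many definable subsets $D_i$ such that every definable subset of $A$ is a Boolean combination of translates of the $D_i$, cosets of definable subgroups of finite index, and sets of lower rank.
\item[LC7.] General position: if $D$ is a $\varnothing$-definable subset of full rank in a $\varnothing$-definable $\mathbb F_p$-vector space, then independent non-algebraic generics of the definable dual take any prescribed values on a subset of $D$ of full rank.
\item[LC8.] It does not interpret the generic bipartite graph.
\item[LC9.] The definable dual of every interpretable vector space is interpretable.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S1.2, Theorems 2--4]{ch}}]\label{chfacts}
The weakly Lie coordinatisable structures are the reducts of smoothly approximable structures, and they are closed under interpretation. Each has at most $c^{n^2}$ $n$-types for some $c$, and is elementarily equivalent to an ultraproduct of finite structures with boundedly many 4-types.
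\end{fact}

\section{Modularity and finite rank}\label{modular}

In this section we establish LC3--LC5. We first treat the types of finite rank and then show that there are no others.

\subsection{Types of finite rank}

\begin{fact}[\cite{dpk,wagner2}]\label{linear}
In a supersimple theory, if some type of finite rank is not one-based, then neither is some strong type $D$ of rank one. If $D$ is over $C_0$, there are then $u,v\in D$ and a canonical base $c$ for an extension of $\tp(uv/C_0)$ such that $\SU(uv/C_0c)=1$ and $\SU(c/C_0)\ge2$.
\end{fact}

\begin{propn}\label{onebased}
Every type of finite rank is one-based.
\end{propn}

\begin{proof}
Suppose not, take $D,C_0,u,v,c$ as in Fact \ref{linear}, and let $k=\SU(c/C_0)$. Then $u$ and $v$ are independent over $C_0$. Over $C_0c$ they are non-algebraic and interalgebraic, since otherwise $k\le1$.

Take a Morley sequence $(u_iv_i)$ in the strong type of $uv$ over $C_0c$. Each term has rank 2 over $C_0$ and its predecessors, until $c$ becomes algebraic over them. So $u_1,v_1,\dots,u_k,v_k$ are independent over $C_0$, and $c$ is algebraic over them. Put $C=\acl(C_0u_1\dots u_kv_3\dots v_k)$. Over $C$, the pair $v_1v_2$ is independent and interalgebraic with $c$. The type $r=\tp(v_1,v_2,u_{k+1},v_{k+1}/C)$ therefore has the following property.
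\begin{enumerate}
\item[$(*)$] If $(w_1,w_2,u',v')\models r$, $Cw_1w_2\subseteq\acl(B)$ and $u'\notin\acl(B)$, then $\Cb(u'v'/B)$ is interalgebraic with $w_1w_2$ over $C$.
\end{enumerate}

Let $\bar x=(x_1,x_2)\in D^2$ be any pair independent over $C$. Two applications of the independence theorem over $C_0$ give $w_1w_2\equiv_Cv_1v_2$, independent from $\bar x$ over $C$, with $x_iw_i\equiv_{C_0}uv$. Choose $c_i$ with $x_iw_ic_i\equiv_{C_0}uvc$, and then $u',v'$ with $(w_1,w_2,u',v')\models r$, each time taking a non-forking extension over all earlier choices. Put $b=c_1c_2u'$ and $q=\tp(\bar x,b,v'/C)$. Then $b$ is independent from $\bar x$ over $C$, and $v'\in\acl(C\bar xb)$. Moreover:
\begin{enumerate}
\item[$(**)$] Suppose that $C\bar x\bar x'\subseteq\acl(B)$, that $b$ is independent from $B$ over $C$, and that $(\bar x,b,v')$ and $(\bar x',b,v')$ both realise $q$. Then $\bar x$ and $\bar x'$ are interalgebraic over $C$.
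\end{enumerate}
Indeed, $(*)$ over $Bc_1c_2$ makes them interalgebraic over $Cc_1c_2$, and $c_1c_2$ is independent from $B$ over $C$.

Now pass to a finite base, as in Remark \ref{test}. Only finitely many types $q$ arise. For a finite $B$ containing the base, let $g(B)$ be the number of types over $B$ realised in $D\cap\acl(B)$, and let $S$ contain one realisation of each. Clearly $g$ is unbounded. All but $O(g(B))$ pairs from $S$ are independent over $C$, and a fixed positive proportion of those share the same $q$.

For each such pair $\bar x$, the set of $b$ satisfying $\exists v'\,q(\bar x,b,v')$ has the same appreciable density in $\tp(b/C)$, by Lemma \ref{forking}. The $b$ that fork with $B$ have infinitesimal density. By averaging, a single $b$ independent from $B$ serves at least $\varepsilon g(B)^2$ pairs, once $g(B)$ is big enough.

Each of these pairs gives an element $v'\in D\cap\acl(Bb)$. If $\bar x$ and $\bar x'$ give elements of the same type over $Bb$, then by $(**)$ some $B$-conjugate of $\bar x'$ lies in $\acl(C\bar x)$. For fixed $\bar x$ this leaves boundedly many $\bar x'\in S^2$. Hence $g(Bb)\ge\varepsilon'g(B)^2$, and $T$ is large, a contradiction.
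\end{proof}

So the closed sets of finite rank over a given closed set form a modular lattice, whose height function is the rank.

\subsection{Infinite rank does not occur}

If some type has infinite rank, then some strong type has rank exactly $\omega$. The next lemma lets us merge two of its realisations into one, at a bounded cost in rank.

\begin{lem}\label{merge}
Suppose that some type has infinite rank. Then there are a strong type $p$ of rank $\omega$ over a closed set $C$ and an integer $\rho\ge1$ with the following property. If $x,x'\in p$ have finite rank over $B\supseteq C$, then there are $t,t',z\in p$, with $tt'$ independent from $Bxx'$ over $C$, such that
\[
\SU(z/Btt')<\omega\quad\text{and}\quad\SU(xx'/Btt'z)\le4\rho.
\]
\end{lem}

\begin{proof}
Start with any strong type $p$ of rank $\omega$ over a closed set $C$. For $z_1,z_2\in p$, the rank $\SU(z_2/Cz_1)$ takes finitely many values. Choose an extension of $p$ whose rank $\rho\geq1$ is finite and exceeds all the finite ones among them. Let $c$ be its canonical base and $(z_i)$ a Morley sequence in it.

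Then $z_1$ and $z_2$ are independent over $C$. By supersimplicity there is a greatest $k\geq2$ such that $z_1,\dots,z_k$ are independent over $C$. Absorb $z_1,\dots,z_{k-2}$ into $C$, replace $p$ by the resulting non-forking extension, and renumber. Now the $z_i$ are pairwise independent over $C$, and each has finite rank over $Cz_1z_2$. As $c$ is algebraic over finitely many $z_i$, it has finite rank over $C$ and any two of them.

Given $x,x'$, use the independence theorem to choose $w,w'\in p$, independent from each other and from $Bxx'$ over $C$, such that $(x,w)$, $(x',w')$ and $(w,w')$ all realise $\tp(z_1z_2/C)$. Extend these pairs to copies
\[
(x,w,t,c_1),\qquad(x',w',t',c_2),\qquad(w,w',z,c_3)
\]
of $(z_1,z_2,z_3,c)$ over $C$, each by a non-forking extension over all earlier choices. Then $tt'$ is independent from $Bxx'$ over $C$. Put $B'=Btt'$. Over $B'$ the elements $c_1,c_2,w,w',c_3,z$ have finite rank, as one sees in that order.

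By construction $w$ is independent from $B'$ over $Cc_1$. So one-basedness gives $c_1\in\acl(B'w)$. In the same way $c_2\in\acl(B'w')$ and $c_3\in\acl(B'z)$. Hence $\SU(ww'/B'z)\le2\rho$ and $\SU(xx'/B'ww')\le2\rho$.
\end{proof}

\begin{propn}\label{finiterank}
Every type has finite rank, and $\M$ satisfies \textup{LC3--LC5}.
\end{propn}

\begin{proof}
Suppose that some type has infinite rank, and take $p,C,\rho$ from Lemma \ref{merge}. Fix a closed $B_0\supseteq C$ and $x\in p$ such that $r=\SU(x/B_0)$ is finite and at least $8\rho$.

We claim that for each $h$ there are a closed set $B$, generated over $B_0$ by $2h$ elements of $p$, an element $z\in p$ of finite rank over $B$, and a tuple $\bar x$ of $2^h$ realisations of $\tp(x/B_0)$, such that
\[
\SU(\bar x/B)=r2^h\quad\text{and}\quad\SU(\bar x/Bz)\le4\rho(2^h-1).
\]
For $h=0$ take $z=x$. For the inductive step, let $z'\bar x'$ be an independent copy of $z\bar x$ over $B$. Apply Lemma \ref{merge} to $z,z'$, choosing the new elements independent from $\bar x\bar x'$ over $Bzz'$. This proves the claim.

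Fix $h\geq2$, and let $Y=\acl(B\bar x)$ and $X=Y\cap\acl(Bz)$. By one-basedness $X$ has rank at least $r2^{h-1}$ over $B$. Joining maximal chains in the sets $\acl(Bx_i)$ gives a chain $B=Y_0\subset\dots\subset Y_r=Y$ in which each $Y_{j+1}$ is generated by elements of rank one over $Y_j$. For some $j$, the set $X\cap Y_{j+1}$ has rank at least $2^{h-1}$ over $X_0:=X\cap Y_j$.

By modularity, the interval $[X_0,X\cap Y_{j+1}]$ is isomorphic to a lower interval of the complemented modular lattice $[Y_j,Y_{j+1}]$. It is therefore generated by its atoms. So $\acl(Bz)$ contains elements $e_\sigma$ of rank one over $X_0$, independent over $X_0$ and indexed by the subsets $\sigma$ of $\{1,\dots,h-1\}$.

For a family $\mathcal S$ of non-empty such subsets, put $X_i=\acl(X_0\cup\{e_\sigma:i\in\sigma\in\mathcal S\})$. For $0\le i<h$ let $z^i$ be an independent copy of $z$ over $X_i$, so that $\acl(Bz)\cap\acl(Bz^i)=X_i$. The type of $(z,z^0,\dots,z^{h-1})$ over a finite generating set for $B$ determines
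\[
\SU\Bigl(\bigcap_{i\in I}X_i\Big/X_0\Bigr)=|\{\sigma\in\mathcal S:I\subseteq\sigma\}|
\]
for all non-empty $I\subseteq\{1,\dots,h-1\}$. Hence it determines $\mathcal S$. This gives $2^{2^{h-1}-1}$ types in $O(h)$ variables, so $T$ is large, a contradiction.

Thus $T$ is one-based of finite rank. The Lascar inequalities show by induction that CH-rank is at most SU-rank. Conversely, if $\SU(a/C)=n+1$, then modularity gives $e\in\acl(Ca)$ of rank one. The two projections of $\tp(ae/C)$ then show by induction that the CH-rank is at least $n+1$. So the ranks agree, and LC3 and LC5 follow. For LC4, choose the $x_j$ in turn, applying the independence theorem repeatedly.
\end{proof}

\section{Trivial types and the generic bipartite graph}\label{trivial}

Here we show that exact counting forbids random relations on a trivial type, and we deduce LC8.

\subsection{Finding a binary relation}

\begin{defn}
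A rank one strong type $D$ over $C$ is \emph{non-trivial} if there are $x,w\in D$, independent over $C$, and a tuple $c$ such that $x,w\notin\acl(Cc)$ and $w\in\acl(Ccx)$. Otherwise it is \emph{trivial}.
\end{defn}

\begin{lem}\label{cover}
Let $Y$ be a rank one strong type over $C$ and let $\pi\colon Y\to Z$ be a $C$-definable map with finite fibres. Then there are a closed set $C'\supseteq C$ and a non-algebraic strong type $Y'\subseteq Y$ over $C'$ with the following property. If $y,y'\in Y'$ and $\pi(y)=\pi(y')$, then $y\equiv_By'$ for every closed $B\supseteq C'$ not containing $y$.
\end{lem}

\begin{proof}
Choose $C'$ and $y\in Y\setminus C'$ to minimise the number of conjugates of $y$ over $C'\pi(y)$, and let $Y'=\tp(y/C')$. By minimality this number does not drop over $B\pi(y)$.
\end{proof}

\begin{lem}\label{relation}
Suppose that some trivial rank one strong type is not strongly minimal. Then there are a definable set $Z$ of rank one, non-algebraic strong types $P_1,P_2\subseteq Z$ over a closed set $C$, and a $C$-definable $R\subseteq P_1\times P_2$ such that:
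\begin{enumerate}
\item[(i)] $Z\cap\acl(Bz_1\dots z_n)=(Z\cap\acl(B))\cup\{z_1,\dots,z_n\}$ whenever $B\supseteq C$ and $z_i\in Z$;
\item[(ii)] both $R$ and its complement have appreciable density in $P_1\times P_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the given type, over $C_0$, and let $Z$ be its quotient by interalgebraicity over $C_0$. Triviality gives (i) over $C_0$, and hence over any larger base.

Apply Lemma \ref{cover} to $Y\to Z$. Some definable set splits $Y$ into two infinite parts, and by the independence theorem a conjugate of it also splits $Y'$. On $Y'$ that conjugate is a union of fibres, up to finitely many points. So $Z$ has an infinite, co-infinite definable subset $S$. Put $N=|Z|$.

Suppose that, for every $m$, all $m$-tuples of distinct elements of $Z$ have the same type over $C_0$. By Lemma \ref{counting}, the $C_0$-conjugates of $S$ then form a $t$-design on $Z$ for every standard $t$. They have finitely many intersection sizes, so by Lemma \ref{absolute} there are at most $(N+2)^s$ of them for some standard $s$. But a $2m$-design on $N$ points, with blocks of size between $2m$ and $N-m$, has at least $\binom Nm$ blocks \cite{rcw}. Taking $m=s+1$ gives a contradiction.

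So there is a least $m$ for which some distinct $z_1,\dots,z_m\in Z$ make $Z\setminus\{z_1,\dots,z_m\}$ split into several strong types over $\acl(C_0z_1\dots z_m)$. Put $C_1=\acl(C_0z_1\dots z_{m-1})$. Then $Z_1=Z\setminus\{z_1,\dots,z_{m-1}\}$ is a strong type over $C_1$. It is split into two infinite parts by a formula $\varphi(x,y)$ over $C_1$, where $y\in\acl(C_1z_m)$. We may include $z_m$ in $y$.

Apply Lemma \ref{cover} to the map $\pi\colon y\mapsto z_m$ on $\tp(y/C_1)$, obtaining $C$ and $Y''$. Let $P_2=\pi(Y'')$ and let $P_1\subseteq Z_1$ be any non-algebraic strong type over $C$. Define $R(x,z)$ to hold if $\varphi(x,y)$ holds for some $y\in Y''$ above $z$. For $x\ne z$ the choice of $y$ is immaterial. By the independence theorem over $C_1$, each $\varphi(x,y)$ with $y\in Y''$ splits $P_1$ into two infinite parts. This gives (ii).
\end{proof}

\subsection{Error terms produce types}

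\begin{propn}\label{sm}
Every trivial rank one strong type is strongly minimal.
\end{propn}

\begin{proof}
Suppose not, and take $Z,P_1,P_2,R$ from Lemma \ref{relation}, defined over a finite base $C$. Put $N=|Z|$. Let $\theta\in\mathbb R^*$ be the exact density of $R$, and let $A$ be the $P_1\times P_2$ matrix $1_R-\theta$. Its entries are appreciable and have absolute value at most 1. By Lemma \ref{counting} its row sums and column sums are zero. In this proof vector norms are not normalised.

\emph{Step 1: the operator norm satisfies $\|A\|\le N^{1-\varepsilon}$ for some $\varepsilon>0$.} Let $\Pi$ be the projection onto the top eigenspace of $AA^{\mathsf T}$, and let $m$ be its rank. By Lemma \ref{operators}, $\Pi$ is $C$-definable, so equality of its rows is a $C$-definable equivalence relation on $P_1$.

If two distinct points were equivalent, then by (i) their class would be infinite. There would then be finitely many classes, and so only one, as $P_1$ is a strong type. The eigenspace would consist of constant vectors, which is impossible since $A^{\mathsf T}1=0$.

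So the rows of $\Pi$ are distinct. They lie in an $m$-dimensional space and have finitely many inner products. Lemma \ref{absolute} gives $m\ge N^{2\varepsilon}$ for some $\varepsilon>0$. Finally $m\|A\|^2\le\operatorname{tr}AA^{\mathsf T}\le N^2$.

\emph{Step 2: correlations.} Define
\[
\kappa(x_1,x_2,x_3,x_4)=\E_{z\in P_2}\prod_{i=1}^4A(x_i,z).
\]
We claim that $\kappa=O(N^{-\varepsilon})$ if some $x_i$, say $x_1$, differs from the other three. Let $w(z)=\prod_{i\ge2}A(x_i,z)$. Then $\|Aw\|^2\le N^{3-2\varepsilon}$. The vector $Aw$ is constant on $\tp(x_1/Cx_2x_3x_4)$, which by (i) has appreciable density in $Z$. So $(Aw)(x_1)=O(N^{1-\varepsilon})$, as claimed.

\emph{Step 3: linear independence.} Fix an integer $n\ge3/\varepsilon$. For $b\in P_2^n$ put $a_b(x)=\prod_{j=1}^nA(x,b_j)$. Let $B\supseteq C$ be finite, let $Q\subseteq P_2$ be a non-algebraic type over $B$, and let the entries of $b$ be distinct and outside $\acl(B)$. For each non-algebraic type $P\subseteq P_1$ over $B$, define a function on $Q$ by
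\[
F_P(z)=\sum_{x\in P}a_b(x)A(x,z).
\]
We claim that the $F_P$ are linearly independent over $\mathbb R^*$.

Take coefficients $\lambda_P$ with $\max|\lambda_P|=1$, and put
\[
\omega=\sum_P\lambda_P1_P,\qquad K(x,y)=\omega(x)\omega(y)\sum_{z\in Q}A(x,z)A(y,z).
\]
Then
\[
\Bigl\|\sum_P\lambda_PF_P\Bigr\|^2=\sum_xK(x,x)a_b(x)^2+\Phi(b),\qquad\Phi(b):=\sum_{x\ne y}K(x,y)a_b(x)a_b(y).
\]
The first sum is at least an appreciable multiple of $N^2$, because $P$ and $Q$ have appreciable density. To bound $\Phi$, average over all $b'\in P_2^n$:
\[
\E_{b'}\Phi(b')^2=\sum_{x\ne y,\ x'\ne y'}K(x,y)K(x',y')\,\kappa(x,y,x',y')^n.
\]
The terms with $\{x,y\}=\{x',y'\}$ contribute at most
\[
2\sum_{x,y}K(x,y)^2\le2\|A\|^2N^2\le2N^{4-2\varepsilon}.
\]
Step 2 applies to all other terms, so they contribute $O(N^4\cdot N^2\cdot N^{-\varepsilon n})=O(N^3)$.

Now $\Phi$ is $B$-definable by Lemma \ref{operators}. It is therefore constant on $\tp(b/B)$, which has appreciable density in $P_2^n$. So $\Phi(b)/N^2$ is infinitesimal, and $\sum\lambda_PF_P\ne0$.

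\emph{Step 4: counting types.} Let $g_i(B)$ be the number of non-algebraic types over $B$ in $P_i$. The functions $F_P$ are $Bb$-definable, again by Lemma \ref{operators}. So each $Q$ splits into at least $g_1(B)$ types over $Bb$. By (i), at most $n$ of these are algebraic. Hence
\[
g_2(Bb)\ge g_2(B)\,(g_1(B)-n).
\]
The same holds with the two sides exchanged. Both $g_i$ are monotone in $B$. They are also unbounded: by the independence theorem, a new generic point on one side splits every non-algebraic type on the other. Remark \ref{test}, applied to $\min(g_1,g_2)$, shows that $T$ is large, a contradiction.
\end{proof}

\begin{cor}\label{lc8}
$\M$ satisfies \textup{LC8}.
\end{cor}

\begin{proof}
Suppose that $\M$ interprets the generic bipartite graph, and choose a rank one strong type $D$ inside one of its sides, over a closed set $C$. On any finite subset of $D$, every subset is cut out by the neighbourhood of some vertex. So $D$ is not strongly minimal, and by Proposition \ref{sm} it is non-trivial. Let $x,w,c$ witness this. Note that $c$ is independent from $x$ over $C$.

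Define $g(B)$ and $S$ as in the proof of Proposition \ref{onebased}. By the same averaging, some $c'$ independent from $B$ satisfies $x'c'\equiv_Cxc$ for at least $\varepsilon g(B)$ elements $x'\in S$. Each of them gives some $w'\in D\cap\acl(Bc')$ with $x'w'c'\equiv_Cxwc$.

We have $w'\notin\acl(B)$, since otherwise the independence of $c'$ from $B$ would give $w'\in\acl(Cx')$. If $x'$ and $x''$ give elements of the same type over $Bc'$, then a $B$-conjugate of $x''$ is interalgebraic with $x'$ over $Cc'$, and hence over $C$. So $g(Bc')\ge(1+\varepsilon')g(B)$.

Thus $g(B)\ge2^n$ for some $B$ of size $O(n)$. Each of the $2^{g(B)}$ $B$-definable subsets of $D\cap\acl(B)$ is cut out by a vertex, and these vertices have distinct types over $B$. So $T$ is large, a contradiction.
\end{proof}

\section{Abelian groups}\label{groups}

It remains to prove LC6, LC7 and LC9. Fix an interpretable abelian group $A$ and put $N=|A|$. The group has finite exponent, by $\aleph_0$-categoricity. Let $\hat A$ be its internal character group and $A^*\le\hat A$ the subgroup of definable characters. From now on inner products and Fourier coefficients are normalised by averaging over $A$.

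\subsection{The definable dual}

\begin{propn}\label{dual}
$A^*$ is a uniformly definable family. In particular \textup{LC9} holds.
\end{propn}

\begin{proof}
Among the uniformly definable subgroups $K\le A^*$, choose one whose annihilator $A_0\le A$ has least rank. By duality for finite groups, $K$ consists of all characters trivial on $A_0$. It suffices to show that $A^*/K$ is finite, so suppose not.

Only finitely many characters of $A_0$ are definable over a given closed set. So some uniformly definable subfamily of $A^*$ has infinitely many restrictions to $A_0$. Choose a rank one strong type $Z$ of such restrictions, over a closed set $C$. Let $A_1\le A_0$ be its annihilator. The vectors $(\chi(a))_{\chi\in Z}$, for $a\in A_0$, have finitely many inner products. So Lemma \ref{absolute} gives $|A_0/A_1|\le|Z|^s$ for some standard $s$.

Let $X_j$ be the set of products of at most $j$ elements of $Z\cup Z^{-1}$. Then $|X_j|\le|A_0/A_1|\le|Z|^s$. Every $\chi\in X_j$ is definable over $C$ and a tuple $\bar z$ from $Z$, so
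\[
\delta(\chi/C)=\delta(\bar z/C)-\delta(\bar z/C\chi).
\]
This is an integer multiple of $\delta(Z)$, because $Z$ has rank one. Hence $\delta(X_j)$ attains a maximum, say at $X=X_j$, and $|X^4|=O(|X|)$.

A maximal family of disjoint translates $\chi X$ with $\chi\in X^3$ is then finite. So $X^3\subseteq FX^2$ for some finite $F\subseteq X^3$. As $\langle F\rangle$ is finite, $\langle Z\rangle=\langle F\rangle X^2$ is uniformly definable. So is its preimage in $A^*$, since each element of the preimage is a product of an element of $K$ and boundedly many lifts of elements of $Z\cup Z^{-1}$. The annihilator of this preimage is $A_1$, which has infinite index in $A_0$. This contradicts the choice of $K$.
\end{proof}

\begin{lem}\label{spectrum}
Let $f$ be a bounded $B$-definable function on $A$, where $A$ and $A^*$ are $B$-definable. If $\hat f(\chi)$ is appreciable, then $\chi\in A^*\cap\acl(B)$. Consequently \textup{LC7} holds.
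\end{lem}

\begin{proof}
By Parseval's identity, only finitely many characters have the same Fourier coefficient as $\chi$. They span an eigenspace of convolution by $f$. By Lemma \ref{operators} they are definable, and they form a finite $B$-definable subset of $A^*$.

The set of codes of the members of $A^*$ is invariant, and hence definable, over any parameters defining $A$. In the situation of LC7, every non-trivial product of the given characters is non-algebraic. It therefore has infinitesimal correlation with $1_D$. By Fourier inversion the characters are jointly equidistributed on $D$, up to an infinitesimal error.
\end{proof}

\subsection{Uniformity norms}

Write $\Delta_hf(x)=f(x+h)\overline{f(x)}$. The Gowers norms are given by
\[
\|f\|_{U^2}^4=\sum_\chi|\hat f(\chi)|^4,\qquad\|f\|_{U^{k+1}}^{2^{k+1}}=\E_h\|\Delta_hf\|_{U^k}^{2^k}.
\]
We use the Gowers--Cauchy--Schwarz inequality \cite{gowers}: the average of a product of $2^k$ functions over $k$-dimensional cubes is bounded by the product of their $U^k$ norms. Call a bounded definable function \emph{significant} if its $L^2$ norm is appreciable.

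\begin{lem}\label{someuk}
If $f$ is significant, then $\|f\|_{U^k}$ is appreciable for some $k$.
\end{lem}

\begin{proof}
Suppose not, and fix $k\geq2$. For $\omega\in\{0,1\}^k$ let $f_\omega=f(x+\sum\omega_ih_i)$, a function on $A^{k+1}$. For $S\subseteq\{0,1\}^k$ put
\[
F_S=\prod_{\omega\in S}|f_\omega|^2\prod_{\omega\notin S}f_\omega,\qquad G_S=\prod_{\omega\notin S}\overline{f_\omega}.
\]
If $S'\not\subseteq S$, then some vertex of the cube carries just the factor $f$ in $F_SG_{S'}$, so $\E F_SG_{S'}$ is infinitesimal. On the other hand $\E F_SG_S=\||f|^2\|_{U^k}^{2^k}\ge(\E|f|^2)^{2^k}$ is appreciable.

The matrix $(\E F_SG_{S'})$ thus has an invertible triangular standard part. So the $F_S$ are linearly independent, and $A^{k+1}$ has at least $2^{2^k}$ types over the parameters of $f$. Then $T$ is large, a contradiction.
\end{proof}

We need the standard description of types in one-based groups.

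\begin{fact}[{\cite[\S4.8]{wagner}, \cite[\S6.2]{ch}}]\label{cosets}
Let $G$ be a $C$-definable abelian group in an $\aleph_0$-categorical one-based supersimple theory. Every strong type in $G$ is generic in a coset of a definable subgroup. Every definable subgroup is commensurable with one of the finitely many $\acl(C)$-definable subgroups.
\end{fact}

Apply this to $G=A\times A^*$. Let $\mathcal H$ consist of those subgroups in the finite list whose projection to $A$ has finite kernel and an image of finite index. For $z=(h,\chi)\in A\times\hat A$ and $H\in\mathcal H$, define
\[
W_zf(x)=\chi(x)f(x+h),\qquad p_f(z)=|\langle W_zf,f\rangle|^2,\qquad m_H(f)=\E_{z\in H}\,p_f(z).
\]
The $W_z$ are unitary, and $W_zW_{z'}$ is a scalar multiple of $W_{z+z'}$. So $z\mapsto W_z\otimes\overline{W_z}$ is a representation of $A\times\hat A$, of which $p_f$ is a diagonal matrix coefficient. Hence $p_f$ is a non-negative combination of characters. It follows that the mean of $p_f$ on any coset of $H$ is at most $m_H(f)$, and that
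\begin{equation}\label{posdef}
\E_{z\in H}\,p_f(z)p_q(z)\ge m_H(f)m_H(q)
\end{equation}
for any functions $f$ and $q$.

\begin{lem}\label{u3}
If $f$ is significant, then $m_H(f)$ is appreciable for some $H\in\mathcal H$.
\end{lem}

\begin{proof}
Let $B$ contain all the relevant parameters. Suppose first that $\|f\|_{U^3}$ is appreciable. Then $\Delta_hf$ has an appreciable Fourier coefficient for some $h$ generic over $B$. By Lemma \ref{spectrum}, there is $\chi\in A^*\cap\acl(Bh)$ with $p_f(h,\chi)$ appreciable.

The function $p_f$ is constant on the strong type $X$ of $(h,\chi)$ over $B$. By Fact \ref{cosets}, $X$ is covered by finitely many cosets of a listed subgroup $H$ with $\delta(H)=\delta(X)=\delta(A)$. Since $X$ projects with finite fibres onto a generic type of $A$, we have $H\in\mathcal H$. So $p_f$ has appreciable mean on a coset of $H$, and $m_H(f)$ is appreciable.

By Lemma \ref{someuk} it remains to show, by induction on $k\ge3$, that if $\|f\|_{U^k}$ is appreciable then so is $\|f\|_{U^3}$. Suppose that $\|f\|_{U^{k+1}}$ is appreciable. Then $\|\Delta_hf\|_{U^k}$ is appreciable for all $h$ in some generic type over $B$. By induction and the first part, $\E_hm_H(\Delta_hf)$ is appreciable for some $H\in\mathcal H$.

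For any $g$ and $\chi$ we have
\[
\E_h\bigl|\E_x\chi(x)\Delta_hg(x)\bigr|^2=\sum_\xi|\hat g(\xi)|^2|\hat g(\xi\chi)|^2\le\|g\|_{U^2}^4.
\]
Apply this with $g=\Delta_af$ and average over $(a,\chi)\in H$. Since $\Delta_a\Delta_h=\Delta_h\Delta_a$, we obtain
\[
\E_hm_H(\Delta_hf)\le\E_{(a,\chi)\in H}\|\Delta_af\|_{U^2}^4=O(\|f\|_{U^3}^8).\qedhere
\]
\end{proof}

\subsection{The finite basis property}

\begin{lem}\label{basis}
There is a finite set $\mathcal Q$ of bounded definable functions on $A$ such that, for every significant $f$, some $\langle f,\chi q\rangle$ with $\chi\in\hat A$ and $q\in\mathcal Q$ is appreciable.
\end{lem}

\begin{proof}
Consider each $H\in\mathcal H$ for which there is a significant $f_0$ with $m_H(f_0)$ appreciable. For any function $f$ define the positive operator
\[
S_f\colon g\mapsto\E_{z\in H}\langle g,W_zf\rangle W_zf.
\]
It commutes with $W_z$ for $z\in H$. It has trace $\|f\|_2^2$, and
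\[
\langle S_ff,f\rangle=\operatorname{tr}S_f^2=m_H(f).
\]
So the top eigenvalue of $S_{f_0}$ is appreciable, and its eigenspace $E_H$ has standard finite dimension $d$. This space is invariant under $W_z$ for $z\in H$, and it consists of definable functions by Lemma \ref{operators}.

Let $q_1,\dots,q_d$ be an orthonormal basis of $E_H$, and let $A_H$ be the projection of $H$ to $A$. The function $\sum|q_i|^2$ has mean $d$ and is invariant under translation by $A_H$, which has finite index. So each $q_i$ is bounded. Put into $\mathcal Q$ the translates of the $q_i$ by a finite set of coset representatives for $A_H$. Note that $q=q_1$ satisfies $m_H(q)\ge1/d$, since $S_q$ has trace 1 and rank at most $d$.

Now let $f$ be significant, and choose $H$ by Lemma \ref{u3}. The operators $W_z$ form an orthogonal basis for the $N\times N$ matrices. Expanding the rank one operators $ff^*$ and $qq^*$ in this basis and applying Parseval's identity on $A\times\hat A$ gives
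\[
\sum_z|\langle f,W_zq\rangle|^2=N\|f\|_2^2,\qquad\sum_z|\langle f,W_zq\rangle|^4=\sum_zp_f(z)p_q(z).
\]
By \eqref{posdef}, the last sum is at least $|H|\,m_H(f)/d$, which is an appreciable multiple of $N$. So $\langle f,W_zq\rangle$ is appreciable for some $z$.

Write $z=(a,\chi)+z'$, where $z'\in H$ and $a$ is one of the chosen representatives. Then $W_zq$ is a unit vector in $W_{(a,\chi)}E_H$. Hence $f$ has appreciable inner product with $\chi(x)q_i(x+a)$ for some $i$.
\end{proof}

\begin{propn}\label{lc6}
$\M$ satisfies \textup{LC6}.
\end{propn}

\begin{proof}
Take as the $D_i$ the level sets of the functions in $\mathcal Q$. Let $X\subseteq A$ be definable, and let $B$ be a closed set over which $A$, $X$ and the $D_i$ are defined. Let $\mathcal B$ be the finite Boolean algebra generated by the $D_i$ and the level sets of the characters in $A^*\cap B$. Subtract from $1_X$ its average on each atom of $\mathcal B$, and call the result $f$.

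Then $f$ is bounded and $B$-definable. It is orthogonal to $\chi q$ for all $\chi\in A^*\cap B$ and $q\in\mathcal Q$. By Lemma \ref{spectrum}, applied to $f\bar q$, no other character gives an appreciable value of $\langle f,\chi q\rangle$. So $f$ is not significant, by Lemma \ref{basis}.

It follows that on each atom of appreciable density, either $X$ or its complement has infinitesimal density. Thus $X$ differs from a member of $\mathcal B$ by a set of lower rank.
\end{proof}

\section{The converse theorem}\label{conclusion}

We now drop the standing assumptions on $\M$ and put the pieces together.

\subsection{Statement and consequences}

\begin{thm}\label{mainthm}
Let $\M$ be an exact limit satisfying \textup{(SA)}. Then either $\M$ is weakly Lie coordinatisable or $\Th(\M)$ is large, and not both.
\end{thm}

\begin{proof}
The alternatives exclude each other by Fact \ref{chfacts}. Suppose that $\Th(\M)$ is not large. Then LC1 and LC2 are immediate. Proposition \ref{finiterank} gives LC3--LC5, Proposition \ref{lc6} gives LC6, Lemma \ref{spectrum} gives LC7, Corollary \ref{lc8} gives LC8, and Proposition \ref{dual} gives LC9. Now apply Fact \ref{nine}.
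\end{proof}

Combining this with Example \ref{saexamples} and Fact \ref{chfacts} gives a converse to Wolf's theorem.

\begin{cor}
Let $\mathcal C$ be a polynomial exact class of bounded degree, in the sense of Example \ref{saexamples}, or a class that is both exact and asymptotic. Let $\M$ be an infinite ultraproduct of $\mathcal C$ whose theory is not large. Then for some $d$, $\M$ is elementarily equivalent to an ultraproduct of finite structures with at most $d$ 4-types.
\end{cor}

\begin{cor}\label{char}
An infinite structure is weakly Lie coordinatisable if and only if it is elementarily equivalent to a reduct of an exact limit that satisfies \textup{(SA)} and whose theory is not large.
\end{cor}

\begin{proof}
One direction is Theorem \ref{mainthm} together with closure under reducts. For the other, pass to a smoothly approximable expansion. It is approximated by a family of envelopes that forms an asymptotic class \cite[Proposition 4.1]{elwes}, and this family is exact \cite[Proposition 3.2.1]{wolf}. Its limit satisfies (SA) by Example \ref{saexamples}, and its theory is not large by Fact \ref{chfacts}.
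\end{proof}

\begin{cor}\label{conj}
Let $\M$ be an exact limit satisfying \textup{(SA)} whose theory is not large. If a structure homogeneous in a finite relational language is elementarily equivalent to a structure interpretable in $\M$, then it is stable.
\end{cor}

\begin{proof}
Such a structure is weakly Lie coordinatisable, by Theorem \ref{mainthm} and Fact \ref{chfacts}. It interprets no infinite group \cite{mac}, so all its coordinatising geometries are degenerate. It is thus analysed in finitely many steps by stably embedded pure sets and finite sets, and so is stable.
\end{proof}

\section{Open questions}

We end with the two cases that our argument does not reach.

\begin{question}
Does every exact limit whose theory is not large satisfy (SA)? Our proof uses (SA) to identify forking with a drop in pseudofinite dimension, and we have no substitute for this.
\end{question}

\begin{question}
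Is there an $\aleph_0$-categorical exact limit whose theory is large? Under (SA), Theorem \ref{mainthm} shows that any $\aleph_0$-categorical exact limit outside the Cherlin--Hrushovski class would have to be one. Negative answers here and a positive answer to the previous question would together show that every $\aleph_0$-categorical exact limit is weakly Lie coordinatisable.
\end{question}

\end{document}
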